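# Drift at a group–reduced resonance: a pendulum law and its validity for long and infinite times

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

Let a compact group $G$ act freely on a Hamiltonian system, with equivariant momentum map. Let $p_e$ be a formally stable relative equilibrium with momentum $\mu_e$ and generator $\xi$. Nearby solutions drift along the orbit of the isotropy group $G_{\mu_e}$.

Patrick [P95] modelled this drift when $\operatorname{ad}_\xi$ and the reduced linearization have no common eigenvalue. In [P99] he treated one common pair of simple eigenvalues and constructed a truncated "drift Hamiltonian". For $G=SO(3)\times\mathbb T^l$ he interpreted it as a charged particle with magnetic moment on a sphere. Agreement with the true flow was tested numerically on two coupled rods. No error bound or time of validity was proved.

Later, Roberts, Wulff and Lamb [RWL] gave exact equations near a relative equilibrium, and Lamb and Melbourne [LM] gave normal forms to any finite order. Montaldi [M] studied the nearby relative equilibria for $SO(3)$; his ellipticity statements exclude the resonance. I know of no earlier validity theorem for the resonant drift.

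This paper proves four results.

* **Theorem A** gives a drift law, with an error bound, for every compact group and resonances of any number and multiplicity. For $SO(3)\times\mathbb T^l$ the rotation axis moves as an ordinary spherical pendulum, with the angular momentum acting as gravity. The law, and likewise Patrick's model, holds if and only if a condition (N) holds. That condition is missing from [P99].
* **Theorem B** shows that the true flow nearly conserves the invariants of the drift for superpolynomially or exponentially long times, for every compact group.
* **Theorem C** shows that, when the reduced space is two-dimensional, the pendulum invariants are nearly conserved **for all time and all small initial data**. No twist hypothesis is needed, and the bound is uniform up to the separatrix and zero momentum.
* **Theorem D** gives all-time conservation for most data in any dimension, under a twist hypothesis on the other modes only.

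The tools are averaging, exponential normal forms in the manner of Neishtadt [N], and Arnold's idea [A] of confinement by invariant tori. The rank-one limit system is the classical Jaynes–Cummings, or Maxwell–Bloch, system. Its links with the spherical pendulum and with second-order equations on groups are known in optics [KI, S]. The main work here is the uniformity in Theorem C.

## 2. Statements

Let $K$ be the identity component of $G_{\mu_e}$. Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Let $W$ be the tangent space of the reduced space, with Poisson matrix $\mathbb J$.

By the Marle–Guillemin–Sternberg normal form (see [RWL]), a neighbourhood of $Gp_e$ has coordinates $(g,\nu,w)\in G\times\mathfrak k\times W$. In them the momentum is $\operatorname{Ad}_g(\mu_e+\nu)$, the Hamiltonian is a function $h(\nu,w)$, and
$$
g^{-1}\dot g=\nabla_\nu h,\qquad \dot\nu=[\nu,\nabla_\nu h],\qquad \dot w=\mathbb J\nabla_w h .
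$$
We assume $h\in C^\infty$ and write
$$
h=\langle\xi,\nu\rangle+Q(w)+\langle\nu,\Gamma w\rangle+P(w)+O(|\nu|^2+|\nu||w|^2+|w|^4),
$$
with $Q$ quadratic and $P$ cubic. Formal stability means that $Q$ is definite. Reversing time if necessary, take $Q>0$.

A solution has **size $\varepsilon$** if $|\nu(t)|\le\varepsilon^2$ and $|w(t)|\le\varepsilon$ for all $t$. Since $|\nu|$ and $h$ are conserved, this holds whenever $|\nu(0)|^{1/2}+|w(0)|\le c\varepsilon$. Throughout, $\varepsilon$ is small, and $c,C$ denote positive constants independent of $\varepsilon$ and of the solution. Put
$$n=\nu/\varepsilon^2,\qquad x=w/\varepsilon .$$

The operators $A=\operatorname{ad}_\xi|_{\mathfrak k}$ and $L=\mathbb JQ''$ are semisimple with imaginary spectrum, and $L$ is invertible. Define
$$
\bar\Gamma=\lim_{T\to\infty}\frac1T\int_0^Te^{tA}\Gamma e^{tL}\,dt,\qquad
\bar P=\lim_{T\to\infty}\frac1T\int_0^TP\circ e^{tL}\,dt,\qquad
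B=\bar\Gamma\mathbb J\bar\Gamma^{T}.
$$
Then $A\bar\Gamma=-\bar\Gamma L$. The map $\bar\Gamma$ is the block $N^{21}$ of the nilpotent part of the linearization in [P99].

Let $W_r$ be the sum of those real eigenspaces of $L$ whose eigenvalues are also eigenvalues of $A$, and let $x_r$ be the spectral projection of $x$ to $W_r$. Then $\bar\Gamma x=\bar\Gamma x_r$. Consider the condition
$$
\bar\Gamma\,\mathbb J\nabla\bar P\equiv0. \tag{N}
$$
The quadratic map $\mathbb J\nabla\bar P$ commutes with $e^{tL}$. So (N) holds if no common eigenvalue of $A$ and $L$ is a sum of two eigenvalues of $L$.

**Theorem A.** Assume (N). Take a solution of size $\varepsilon$ with $g(0)=1$, and put $m=n(0)$. Let $a(s)\in K$ solve
$$
(a^{-1}a')'=B\operatorname{Ad}_a^{-1}m,\qquad a(0)=1,\quad a'(0)=\bar\Gamma x(0). \tag{1}
$$
Then
$$
\operatorname{dist}\bigl(g(t),\,a(\varepsilon t)\exp t\xi\bigr)\le C\varepsilon e^{C\varepsilon|t|}\qquad(t\in\mathbb R). \tag{2}
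$$
If (N) fails, then (2) holds with (1) replaced by system (4) below, whereas (1) has an error of order one at a time of order $1/\varepsilon$ for some data.

The **rank-one case** is $\mathfrak k=\mathfrak{so}(3)\oplus\mathbb R^l$, with the $\mathfrak{so}(3)$ part of $\xi$ equal to $\omega\mathbf k$, where $\omega>0$ and $\mathbf k=(0,0,1)$. The rotation axis is $\operatorname{Ad}_{g(t)}\mathbf k$.

**Corollary.** In the rank-one case assume (N), with any multiplicity of resonance. Up to the error (2), the axis is $y(\varepsilon t)$, where $y(s)\in S^2$ is a spherical pendulum:
$$
y''=-\kappa^2\bigl(m-\langle m,y\rangle y\bigr)-|y'|^2y. \tag{3}
$$
Here $m$ stands for its $\mathfrak{so}(3)$ part. The constant $\kappa\ge0$ vanishes only if $\bar\Gamma=0$.

For general $G$ define
$$
E=\langle\xi,n\rangle+Q(x_r),\qquad M=\langle n,\bar\Gamma x\rangle+\bar P(x).
$$
In the rank-one case with $\dim W_r=2$, $\kappa>0$ and $\bar P=0$, these are the pendulum invariants. Indeed, the coordinates of Section 5 give
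$$
\tfrac12|y'|^2+\kappa^2\langle m,y\rangle=\kappa^2E/\omega+\text{const},\qquad \langle m,y\times y'\rangle=M .
$$

We use two arithmetic conditions.

* **(I)** The additive group generated by the eigenvalues of $A$ meets the group generated by the remaining eigenvalues of $L$ only in $0$.
* **(D)** For some $\gamma>0$ and $\tau\ge0$, every integer combination $\sum k_i\lambda_i$ of eigenvalues of $A$ and $L$ either vanishes or has modulus at least $\gamma|k|^{-\tau}$.

**Theorem B.** For every compact $G$ and every $N$, all solutions of size $\varepsilon$ satisfy
$$|M(t)-M(0)|\le C_N\varepsilon\qquad(|t|\le\varepsilon^{-N}).$$
Under (I) the same holds for $E$. If $h$ is analytic and (D) holds, these $O(\varepsilon)$ bounds extend to $|t|\le\exp(c\varepsilon^{-1/(\tau+1)})$.

**Theorem C.** In the rank-one case suppose $\dim W=2$ and $\bar\Gamma\ne0$. Then $\bar P=0$, and every solution of size $\varepsilon$ satisfies
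$$
|E(t)-E(0)|+|M(t)^2-M(0)^2|\le C\varepsilon\qquad\text{for all }t\in\mathbb R .
$$

Theorem A can be restarted at any time, with the same gravity vector $\operatorname{Ad}_gn=m$. So on every time window of length $O(1/\varepsilon)$, however late, the axis follows a pendulum orbit having the initial values of $E$ and $M^2$, all up to $O(\varepsilon)$. These two values determine the band of latitudes swept by the axis. No claim is made about the phase at late times. Patrick's coupled rods have $\dim W=2$ and, by his computation, $\kappa\approx0.91$.

**Theorem D.** For each $d\ge2$ there is an integer $N(d)$ with the following property. In the rank-one case let $h$ be analytic, $\bar\Gamma\ne0$, and let $L$ have frequencies $\omega_1=\omega,\omega_2,\dots,\omega_d$. Assume:

1. The $\omega_i$ satisfy no nontrivial integer relation of order at most $N(d)$.
2. The matrix $\mathsf T=(\partial^2h_4/\partial I_i\partial I_k)_{2\le i,k\le d}$ is invertible, where $h_4(I)$ is the quartic Birkhoff normal form of $h(0,\cdot)$.

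Fix a two-dimensional adjoint orbit $\mathcal O$ and a bounded open set $U\subset\mathcal O\times W$. For initial data $(n,x)\in U$ outside a set whose measure tends to zero with $\varepsilon$, the motion of $(n,x)$ is quasi-periodic and
$$|E(t)-E(0)|+|M(t)-M(0)|\le C\varepsilon\qquad\text{for all }t\in\mathbb R.$$

## 3. Proof of Theorem A and the corollary

Regard $K$ as a matrix group. Put $g=a\exp t\xi$, $n=e^{-tA}\hat n$, $x=e^{tL}\hat x$ and $\Gamma_t=e^{tA}\Gamma e^{tL}$. Up to errors $O(\varepsilon^2)$,
$$
\dot a=\varepsilon a\,\Gamma_t\hat x,\qquad
\dot{\hat n}=\varepsilon[\hat n,\Gamma_t\hat x],\qquad
\dot{\hat x}=\varepsilon\mathbb J\bigl(\Gamma_t^T\hat n+\nabla(P\circ e^{tL})(\hat x)\bigr).
$$
Write this as $\dot q=\varepsilon V(q,t)+O(\varepsilon^2)$. The field $V$ is a polynomial in $q$ and a trigonometric polynomial in $t$. Its mean $\bar V$ defines, in the time $s=\varepsilon t$, the system
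$$
a'=a\,\bar\Gamma x,\qquad n'=[n,\bar\Gamma x],\qquad x'=\mathbb J\bar\Gamma^Tn+\mathbb J\nabla\bar P(x). \tag{4}
$$
Solutions of (4) are bounded, since they conserve $|n|$ and $\langle\xi,n\rangle+Q(x)$.

The function $V_1(q,t)=\int_0^t(V-\bar V)(q,t')\,dt'$ and its $q$-derivative are bounded for bounded $q$, uniformly in $t$. Hence $\tilde q=q-\varepsilon V_1(q,t)$ satisfies $\dot{\tilde q}=\varepsilon\bar V(\tilde q)+O(\varepsilon^2)$. Gronwall's inequality gives (2), with $a$ taken from (4).

Along (4), $\operatorname{Ad}_an=m$ is constant, and $v=a^{-1}a'=\bar\Gamma x$ satisfies
$$v'=Bn+\bar\Gamma\mathbb J\nabla\bar P(x).$$
Under (N) this is (1). If (N) fails, take $m=0$ and a fixed small $x(0)$ at which the last term is nonzero. The curves $a$ given by (1) and (4) then have different second derivatives at $0$. They therefore differ at some $s_0$ independent of $\varepsilon$. ∎

For the corollary, note that $\bar\Gamma=-A\bar\Gamma L^{-1}$ has image in the plane $\mathbf k^\perp\subset\mathfrak{so}(3)$. Since $B$ is skew, $Bn=-b\,\mathbf k\times n$ for some $b\in\mathbb R$. Moreover
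$$AB=-\bar\Gamma\mathbb JQ''\mathbb J\bar\Gamma^T=(\bar\Gamma\mathbb J)Q''(\bar\Gamma\mathbb J)^T .$$
This operator is positive semidefinite and vanishes only if $\bar\Gamma=0$. So $b=\kappa^2$, with $\kappa$ as claimed.

Put $y=\operatorname{Ad}_a\mathbf k$. Since $v\perp\mathbf k$, we have $y\times y'=\operatorname{Ad}_av$. Differentiating gives $y\times y''=\operatorname{Ad}_aBn=-\kappa^2y\times m$, which is (3). ∎

**Comparison with [P99].** After removal of the background rotation, Patrick's drift Hamiltonian is $\langle\nu,\bar\Gamma w\rangle$ plus a quadratic form in $\nu$. That form contributes $O(\varepsilon^2)$ to the scaled vector field, as do the terms of type $\nu w^2$ and $w^4$ that he discards. By Gronwall's inequality his model agrees with (1) up to the error in (2). So it approximates the true flow on the time scale $1/\varepsilon$ exactly when (N) holds.

## 4. Normal forms and proof of Theorem B

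The variables $(n,x)$ have the same Poisson brackets as $(\nu,w)$ if we use the Hamiltonian
$$H^\varepsilon=\varepsilon^{-2}h(\varepsilon^2n,\varepsilon x)\sim\sum_{k\ge0}\varepsilon^kH_k,\qquad H_0=\langle\xi,n\rangle+Q(x).$$
Give $n$ weight 2 and $x$ weight 1. Then $H_k$ is a polynomial of weight $k+2$.

Choose complex linear coordinates that diagonalize $A$ and $L$. Every monomial is an eigenvector of $\{\cdot,H_0\}$. Call it *resonant* if its eigenvalue is zero, and write $\bar f$ for the resonant part of $f$. Thus $\bar H_1=M$.

**Lemma 1.** Fix a ball in $\mathfrak k\times W$. In each of the following cases there is a leaf-preserving Poisson map $\Phi=\mathrm{id}+O(\varepsilon)$ such that, on the ball,
$$H^\varepsilon\circ\Phi=H_0+\mathcal Z+R,\qquad \mathcal Z=\bar{\mathcal Z}=\varepsilon M+O(\varepsilon^2).$$

(a) For any $N\ge2$ we can take $\mathcal Z=\sum_{1\le k<N}\varepsilon^k\mathcal Z_k$, with $\mathcal Z_k$ a polynomial of weight $k+2$, and $R=O(\varepsilon^N)$ in every $C^r$ norm. For analytic $h$ this also holds on a complex ball.

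(b) For analytic $h$ satisfying (D), we can take $\|R\|_{C^1}\le\exp(-c\varepsilon^{-1/(\tau+1)})$.

*Proof.* (a) Let $f$ be the current coefficient of $\varepsilon^k$. Solve $\{H_0,\chi\}=\bar f-f$ monomial by monomial, and compose with the time-one map of $\varepsilon^k\chi$. Do this for $k=1,\dots,N-1$. The bracket lowers total weight by 2, so the weights are as stated.

(b) For a power series with coefficients $f_k$ put $|f|_r=\sum|k||f_k|r^{|k|}$. Here $r_0\le r\le2r_0$, and the polydisc of radius $r_0\ge1$ contains the ball. The brackets of coordinates are affine functions, so
$$|\{f,\chi\}|_{r-\sigma}\le C\sigma^{-1}|f|_r|\chi|_r .$$
Iterating, the operator $\mathcal L=\{\cdot,\chi\}$ satisfies $|\mathcal L^if|_{r-\sigma}\le i!\,(C|\chi|_r/\sigma)^i|f|_r$.

Suppose the Hamiltonian is $H_0+\mathcal Z+f$, with $\mathcal Z$ resonant and $|\mathcal Z|_r+|f|_r=O(\varepsilon)$. By (D), the solution of $\{H_0,\chi\}=\bar f-f$ has $|\chi|_{r-\sigma}\le C\sigma^{-\tau}|f|_r$. Its time-one map produces $H_0+\mathcal Z+\bar f+f_+$, where
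$$
f_+=\sum_{i\ge1}\frac{\mathcal L^i(\mathcal Z+f)}{i!}+\sum_{i\ge1}\frac{\mathcal L^i(\bar f-f)}{(i+1)!}.
$$
If $\varepsilon\sigma^{-\tau-1}$ is small, then $|f_+|_{r-2\sigma}\le C\varepsilon\sigma^{-\tau-1}|f|_r$.

Start with $r=2r_0$ and $\mathcal Z=0$. One step with $\sigma=r_0/8$ gives $\mathcal Z=\varepsilon M+O(\varepsilon^2)$ and $f=O(\varepsilon^2)$. Then make $\lfloor r_0/(4\sigma)\rfloor$ steps with $\sigma=(C_1\varepsilon)^{1/(\tau+1)}$ and $C_1$ large. Each step halves the norm of $f$. Together these later steps change $\mathcal Z$ by $O(\varepsilon^2)$ and move points by $O(\sigma^{-\tau}\varepsilon^2)=O(\varepsilon)$. ∎

*Proof of Theorem B.* The change of variables alters $E$ and $M$ by $O(\varepsilon)$. In the new variables $\dot H_0=\{H_0,R\}$, and $H_0+\mathcal Z+R$ is conserved. Hence $\mathcal Z$ varies by at most $C(1+|t|)\|R\|_{C^1}$. This is $O(\varepsilon^2)$ on the stated time intervals, by part (a) at order $N+2$, or by part (b). So $M$ varies by $O(\varepsilon)$.

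The eigenvalue of a monomial is a sum $\lambda'+\lambda''$, where $\lambda'$ comes from the variables $(n,x_r)$ and $\lambda''$ from the others. Under (I), $\lambda'+\lambda''=0$ forces $\lambda'=0$. Thus $\{E,\mathcal Z\}=0$ and $\dot E=\{E,R\}$, which gives the bound for $E$. ∎

## 5. Proof of Theorem C

### 5.1 Coordinates and reduction to a proposition

Since $\bar\Gamma\ne0$, the frequency of $L$ is $\omega$. Choose symplectic coordinates with $Q=\frac\omega2|x|^2$. The relation $A\bar\Gamma=-\bar\Gamma L$ says that $\bar\Gamma$ commutes with plane rotations. After rotating $x$, we have $\bar\Gamma x=\kappa(x_1,x_2,0)$. Also $\bar P=0$, because $e^{\pi L/\omega}=-1$. Put
$$
z=x_1-ix_2,\quad \zeta=n_1-in_2,\quad u=n_3,\quad j=(|\zeta|^2+u^2)^{1/2},
$$
$$
F=u+\tfrac12|z|^2,\qquad X+iY=\zeta\bar z .
$$
The number $j$ and the central part of $n$ are constants of motion, which we treat as parameters. We have $E=\omega F+\text{const}$, $M=\kappa X$, and
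$$
X^2+Y^2=p_F(u):=2(F-u)(j^2-u^2),\qquad -j\le u\le\min(j,F). \tag{5}
$$
The flow of $F$ multiplies $z$ and $\zeta$ by $e^{it}$. So resonant polynomials are polynomials in $X,Y,u,F$ and the parameters. The flow of $X$ is
$$
z'=i\zeta,\qquad \zeta'=-iuz,\qquad u'=Y. \tag{6}
$$
Where $z\zeta\ne0$, put $\phi=\arg z$ and $\psi=\arg(\zeta\bar z)$. Then $(F,\phi)$ and $(u,\psi)$ are canonical pairs, and $X+iY=\sqrt{p_F(u)}\,e^{i\psi}$.

**Proposition 2.** There is an absolute integer $N$ with the following property. Let $\eta^2\le\delta\le\eta$ and
$$\mathcal H=F+\delta Z+R,\qquad Z=X+\eta Z_1(X,Y,u,F).$$
Suppose $Z_1$ is a polynomial of bounded degree and coefficients, and $R=O(\eta^N)$ in each $C^r$ norm on $\{j\le1,\ |z|\le3\}$. Then, for small $\eta$, every solution with $j+|z(0)|^2=1$ satisfies $|X(t)^2-X(0)^2|\le C\eta$ for all $t$. The constants depend only on the assumed bounds.

*Deduction of Theorem C.* Here $E=H_0=H^\varepsilon+O(\varepsilon)$, which settles $E$.

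For $M$, pass to the variables of Lemma 1(a) at order $N+1$, and put $\sigma^2=j+|z(0)|^2$. The bound on $E$ gives $|z(t)|^2\le C(\sigma^2+\varepsilon)$. If $\sigma^6\le\varepsilon$, then $X^2\le j^2|z|^2=O(\varepsilon)$ for all time, and we are done.

Otherwise rescale $z$ by $\sigma$ and $(\zeta,u)$ by $\sigma^2$, drop constant terms, and divide the Hamiltonian by $\omega\sigma^2$. The result has the form in Proposition 2, with
$$\delta=\kappa\varepsilon\sigma/\omega,\qquad \eta=C_1\varepsilon/\sigma .$$
Since $\varepsilon^{1/6}\le\sigma\le C$, a large fixed $C_1$ gives $\eta^2\le\delta\le\eta$ and $\varepsilon\le\eta\le C_1\varepsilon^{5/6}$. Undoing the scaling, $X^2$ varies by $O(\sigma^6\eta)=O(\varepsilon)$. ∎

### 5.2 Proof of Proposition 2

We use the following classical result [Mo, Theorem 3]; see also [O].

**Small twist theorem.** There are $\ell\in\mathbb N$ and $\epsilon_0>0$, independent of $\rho_0\in\mathbb R$ and of $0<|\gamma|\le1$, with the following property. Consider an embedding
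$$(\theta,\varrho)\mapsto\bigl(\theta+\rho_0+\gamma(\varrho+f_1),\ \varrho+\gamma f_2\bigr)$$
of $\mathbb R/\mathbb Z\times[-1,1]$, with $\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}<\epsilon_0$. If every noncontractible simple closed curve meets its image, then there is an invariant noncontractible simple closed curve.

The plan is to show that $Z^2$ cannot change by a large multiple of $\eta$ without crossing an invariant torus.

**Step 1: the unperturbed period.** Let $e$ be the value of $\mathcal H$ on the solution. Then $F=e+O(\eta)$, so $|z|^2=2(F-u)\le5$ for all time.

If $j\le1/5$, then $F(0)\ge-j+(1-j)/2\ge1/5$. Hence $\max(j,|e|)\ge1/6$ for small $\eta$. The critical points
$$u_\pm=\tfrac13\bigl(e\pm\sqrt{e^2+3j^2}\bigr)$$
of $p_e$ are therefore at least $1/9$ apart. Since $p_e$ has three real roots,
$$q^*:=p_e(u_-)\ge0\ge q_*:=p_e(u_+),\qquad q^*-q_*=(u_+-u_-)^3 .$$

Put $S_0(u,Y)=Y^2-p_e(u)$. For $0<q<q^*$, the level set $S_0=-q$ consists of an oval around $(u_-,0)$ and an unbounded arc. Let $T_0(q)=\oint du/Y$, taken over the oval. Substituting $u=u_-+(u_+-u_-)v$ and $\lambda=(q^*-q)/(q^*-q_*)$ gives
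$$
\sqrt{u_+-u_-}\;T_0(q)=\oint\frac{dv}{\sqrt{\lambda-3v^2+2v^3}}
=\frac{2\pi}{\sqrt3}\sum_{k\ge0}a_k\lambda^k,\qquad
a_k=\frac{(1/6)_k(5/6)_k}{k!^2}.
$$
This classical hypergeometric formula follows by expanding the integrand in powers of $2v^3$ for small $\lambda$ and continuing analytically. The coefficients satisfy
$$\frac{(k+1)a_{k+1}}{a_k}=k+\frac5{36(k+1)} .$$
Hence $(k+1)a_{k+1}\ge\frac5{36}a_k$ and $a_k\le1/(k+1)$. Also $1-\lambda\ge cq$. So, with absolute constants,
$$
c\le T_0(q)\le C(1+|\log q|),\qquad \frac{d}{dq}\log T_0(q)\le-c. \tag{7}
$$

**Step 2: the perturbed period.** Let $\Lambda$ be a large constant, fixed in Step 3. Call $b$ *admissible* if
$$\Lambda\eta\le b^2\le q^*-\Lambda\eta .$$
Fix an admissible $b$ and a value $F=e+O(\eta)$. The constants in the estimates below do not depend on $\Lambda$ once it is large.

On a fixed large disc in the $(u,Y)$ plane, solve $Z=b$ for $X=\hat X(u,Y)=b+O(\eta)$. Put
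$$S=\hat X^2+Y^2-p_F(u)=S_0+b^2+O(\eta),$$
where the estimate holds in every $C^r$ norm. By (5), the level set of $(F,Z)$ lies over $S=0$.

The flow of $Z$ has $u'=YZ_X-XZ_Y$ and $Y'=\frac12p_F'Z_X+XZ_u$. On $Z=b$ this reads
$$
(u',Y')=\tfrac12Z_X\,(S_Y,-S_u),\qquad Z_X=1+O(\eta). \tag{8}
$$

*Claim.* There are numbers $\alpha=1+O(\eta)$ and $q=b^2+O(\eta)$, and a homeomorphism $\Psi=\mathrm{id}+O(\eta)$, such that $S\circ\Psi=\alpha(S_0+q)$ on a slightly smaller disc. Away from the two critical points of $S_0$, the map $\Psi$ is smooth and $D\Psi=I+O(\eta)$.

The critical points of $S_0$ are uniformly nondegenerate and uniformly separated, and their critical values are uniformly separated. So an affine map $\Psi_0=\mathrm{id}+O(\eta)$ carries them to the critical points of $S$. Choose $\alpha$ and $q$ so that $\Delta=\alpha^{-1}S\circ\Psi_0-q-S_0$ vanishes at both points. With $d$ the distance to these points,
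$$|\Delta|\le C\eta d^2,\qquad|\nabla\Delta|\le C\eta d .$$
The functions $S_t=S_0+t\Delta$, $0\le t\le1$, satisfy $|\nabla S_t|\ge cd$. Hence the vector field $-\Delta\nabla S_t/|\nabla S_t|^2$ is $O(\eta d)$ and has derivative $O(\eta)$. Its flow $\varphi_t$ satisfies $S_t\circ\varphi_t=S_0$. Taking $\Psi=\Psi_0\circ\varphi_1$ proves the claim.

For large $\Lambda$ we have $\eta\le q\le q^*-\eta$. So $S=0$ consists of an oval and an arc, and $|\nabla S|\ge c\sqrt\eta$ on the oval. The period of (8) is the integral of $2/(Z_X|\nabla S|)$ with respect to arc length. By the claim it equals
$$
T(F,b)=T_0(q)\,(1+O(\eta)),\qquad q=b^2+O(\eta). \tag{9}
$$

We check that exactly the oval satisfies the inequalities in (5). Let $r_1\le r_2\le r_3$ be the roots of $p_F$. On $S=0$ we have $p_F(u)\ge\hat X^2\ge\eta$, so each component lies over $(r_1,r_2)$ or over $(r_3,\infty)$.

* The oval contains a point with $u=u_-+O(\eta)$, while $r_3\ge u_+-O(\eta)$. So the oval lies over $(r_1,r_2)$.
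* The arc reaches the edge of the large disc, so it lies over $(r_3,\infty)$.
* If $F\le-j$, then $F(0)\ge-j$ gives $r_2-r_1=O(\eta)$. Then $p_F=O(\eta^2)$ on $(r_1,r_2)$, which is impossible. So $(r_1,r_2)=(-j,\min(j,F))$.

Thus the common level set of $F$ and $Z$ is a single torus, lying over the oval. On it $|z|,|\zeta|\ge\sqrt\eta/3$.

**Step 3: finding twist.** Let $\Theta$ be the increment of $\phi$ along the flow of $Z$ during time $T$. We show that $|\Theta|\le CT$.

The flow of $Z$ satisfies (6) up to $O(\eta)$. So on any unit time interval $z=z_0+O(\eta)$, where $z_0''=u(s)z_0$. Since $|z|\ge\sqrt\eta/3$, the arguments of $z$ and $z_0$ differ by $O(\sqrt\eta)$. If $\arg z_0$ changed by $\pi$, then for some constant $\vartheta$ the nontrivial real solution $\operatorname{Im}(e^{-i\vartheta}z_0)$ would vanish twice on the interval. Sturm's comparison theorem forbids this, because $|u|\le1$. Hence $|\Theta|\le4(T+1)\le CT$.

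Under the flow of $F+\delta Z$, one circuit of the oval advances $\phi$ by $\Pi(F,b)=T/\delta+\Theta$. Define the rotation number at energy $e$ by
$$
\rho(b)=\frac{2\pi}{\Pi(e-\delta b,\,b)}=\frac{2\pi\delta}{T_0(q)}\,(1+O(\eta)),
$$
where we used (9) and $\delta\le\eta$.

Let $b_1,b_2$ be admissible and of the same sign, with $b_2^2-b_1^2\ge\Lambda\eta$. By (7),
$$\log\rho(b_2)-\log\rho(b_1)\ge c\Lambda\eta-C\eta\ge\eta$$
once $\Lambda$ is large. Fix such a $\Lambda$. By (7) and $\delta\ge\eta^2$, we also have $\rho\ge\eta^3$ for small $\eta$. The mean value theorem now gives $b_*$ between $b_1$ and $b_2$ with
$$
|\rho'(b_*)|\ge\eta^5. \tag{10}
$$

**Step 4: coordinates with polynomial bounds.** Call a function *tame* if, for each $r$ and all sufficiently small $\eta$, its $C^r$ norm is at most a power of $1/\eta$ whose exponent depends only on $r$. In particular the exponent must not depend on $N$ or on $Z_1$.

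Let $(F,b)$ vary within a fixed high power of $\eta$ of $(e-\delta b_*,b_*)$. Since $|\nabla S|\ge c\sqrt\eta$, the implicit function theorem gives a base point on the oval that depends tamely on $(F,b)$. Let $s$ be the time along (8) from this point.

The field (8), together with its parameter derivatives, is $O(\eta)$-close to the polynomial field $(Y,p_F'/2)$. So its $C^r$ norms have absolute bounds for small $\eta$. By (7) and (9), $T\le C\log(1/\eta)$ with an absolute $C$. Gronwall's inequality for the variational equations then shows that the flow up to time $2T$ is tame. The speed is at least $\eta$, so the return time $T$ is tame too.

The passage between Cartesian coordinates and $(F,\phi,u,\psi)$ is tame, because $|z|,|\zeta|\ge\sqrt\eta/3$. For fixed $F$, the map $(b,s)\mapsto(u,\psi)$ has Jacobian $\pm1$, since $b$ and $s$ are energy and time. So its local inverses are tame.

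Along the flow of $Z$ we have $\phi'=O(\eta^{-1/2})$. Define
$$
\theta=\frac1\Pi\int_0^s(\delta^{-1}+\phi')\,ds\in\mathbb R/\mathbb Z,\qquad\text{so that}\qquad
\partial_s\theta=\frac{1+O(\sqrt\eta)}T .
$$
Then $(F,b,\theta,\phi)$ is a tame chart with tame inverse. By Step 2 it covers all points at which $(F,Z)$ lies in the chosen range. In this chart the flow of $F+\delta Z$ is
$$\dot F=\dot b=0,\qquad \dot\phi=1+O(\sqrt\eta),\qquad d\theta/d\phi=1/\Pi(F,b).$$

**Step 5: an invariant torus.** Restore $R$. For large $N$, the surface $\mathcal H=e$ is a graph over $(b,\theta,\phi)$. On it $F-(e-\delta b)$, with any fixed number of derivatives, is bounded by $\eta^N$ times a fixed power of $1/\eta$.

Put $b=b_*+\beta\varrho$ with $|\varrho|\le2$, and $\gamma=\beta\rho'(b_*)$. With $\phi$ as time, the equations on this surface are
$$
2\pi\frac{d\theta}{d\phi}=\rho(b_*)+\gamma(\varrho+\tilde f_1),\qquad
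2\pi\frac{d\varrho}{d\phi}=\gamma\tilde f_2 .
$$
By Taylor's formula, Step 4 and (10), there is an absolute integer $N_0$ such that, for $N\ge N_0$ and $\beta\le\eta^{N_0}$, these equations are defined and
$$
|\gamma|\le\beta\eta^{-N_0},\qquad
\|\tilde f_1\|_{C^{\ell+1}}+\|\tilde f_2\|_{C^{\ell+1}}\le\eta^{-N_0}\bigl(\beta+\eta^N\beta^{-2}\bigr).
$$
Choose $\beta=\eta^{N_0+1}$ and $N=3N_0+3$. The return map to $\phi=0$ then has the form required by the small twist theorem, with $f_1,f_2=O(\eta)$ in $C^\ell$.

It also has the intersection property. The symplectic form has the primitive $F\,d\phi+u\,d\psi$ here, so a closed curve in the section and its image have the same integral of $u\,d\psi$. Two disjoint noncontractible simple curves cannot have this property, since they bound an annulus of nonzero symplectic area.

So there is an invariant curve. Its flow-out is an invariant torus separating the two boundary components of the layer $\{\mathcal H=e,\ |Z-b_*|\le2\beta\}$. No solution crosses this layer.

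**Step 6: conclusion.** By (5), $Z(t)^2\in[0,q^*+C\eta]$, and we may assume $\Lambda\ge C$. Suppose the range of $Z(t)^2$ had length greater than $6\Lambda\eta$. Then the range of $Z(t)$ would contain an interval of admissible values of one sign, over which $b^2$ varies by $3\Lambda\eta$.

Choose $b_1,b_2$ bounding its middle third, as measured by $b^2$. The solution would then cross the layer of Step 5, a contradiction. Since $Z^2=X^2+O(\eta)$, Proposition 2 follows. ∎

## 6. Proof of Theorem D

We use this consequence of [BC, Lemma 1 and Theorem 1].

**Quantitative KAM theorem.** Let $h_0(I)+f(I,\vartheta)$ be real analytic on a fixed complex neighbourhood of $D\times\mathbb T^k$, where $D\subset\mathbb R^k$ is bounded. With suprema taken over that neighbourhood, put
$$\mathsf M=\sup\|h_0''\|,\qquad \mu=\mathsf M^{-k}\inf_D|\det h_0''|,\qquad \hat\epsilon=\mathsf M^{-1}\sup|f| .$$
If $\mu>0$ and $\hat\epsilon\le c\mu^8$, then every point of $D\times\mathbb T^k$ outside a set of measure at most $C\mu^{-k-5}\sqrt{\hat\epsilon}$ lies on a quasi-periodic invariant torus. On each such torus $I$ varies by at most $C\mu^{-1}\sqrt{\hat\epsilon}$.

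Multiplying $\varepsilon$ by a constant, assume $j=1$. Use the coordinates of Section 5.1 for the resonant mode, and actions $I=(I_2,\dots,I_d)$ for the others. If $N(d)\ge N+1$, Lemma 1(a) gives, up to a constant and an analytic remainder $O(\varepsilon^N)$, the integrable Hamiltonian
$$
\omega F+\sum_{i\ge2}\omega_iI_i+\varepsilon\kappa Z,\qquad Z=X+\varepsilon Z_1(X,Y,u,F,I,\varepsilon).
$$
The coefficient of $\varepsilon^2$ has weight 4. It is therefore $\frac12\langle\mathsf TI,I\rangle$ plus terms affine in $I$. The matrix is $\mathsf T$ because the construction restricts on $n=0$ to the Birkhoff normalization of $h(0,\cdot)$.

For $F>-1$, consider positive values of $X$ below its maximum at that $F$. Each such level is a closed curve in the $(u,\psi)$ plane. Let $2\pi\mathcal A$ be the enclosed area. Then $X=\mathcal K(F,\mathcal A)$, with $\mathcal K$ analytic on a connected domain. Now
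$$X=\sqrt{2F}\,\sqrt{1-u/F}\,\sqrt{1-u^2}\cos\psi ,$$
and at $1/F=0$ the level curves of $X/\sqrt{2F}$ bound spherical caps. So
$$\mathcal K=\sqrt{2F}\,\bigl(1-\mathcal A+O(1/F)\bigr),$$
with an error analytic in $(1/F,\mathcal A)$ near $(0,\frac12)$. It follows that
$$\det\mathcal K''=-\frac1{2F}+O(F^{-2}).$$
By analyticity, $\det\mathcal K''\ne0$ almost everywhere. The region $X<0$ is symmetric.

We can therefore cover $U$, up to a set of arbitrarily small measure, by finitely many action–angle domains on whose closures $X$, all $I_i$ and $\det\mathcal K''$ are nonzero. On each domain, the integrable system $(F,Z,I)$ has action–angle variables that depend analytically on $\varepsilon$, on a complex neighbourhood of fixed size.

In the actions $(F,\mathcal A;I)$, the Hessian of the truncated Hamiltonian is
$$
\begin{pmatrix}\varepsilon\kappa\mathcal K''+O(\varepsilon^2)&O(\varepsilon^2)\\ O(\varepsilon^2)&\varepsilon^2\mathsf T+O(\varepsilon^3)\end{pmatrix}.
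$$
Its determinant is $\varepsilon^{2d}\bigl(\kappa^2\det\mathcal K''\det\mathsf T+O(\varepsilon)\bigr)$.

Apply the KAM theorem with $k=d+1$, $\mathsf M\asymp\varepsilon$, $\mu\asymp\varepsilon^{d-1}$ and $\hat\epsilon=O(\varepsilon^{N-1})$. For $N$ large in terms of $d$ alone, the exceptional measure tends to zero and the actions vary by $o(\varepsilon)$ on the tori. The same is then true of $F$ and $Z$. Finally, $Z=X+O(\varepsilon)$ and $\Phi=\mathrm{id}+O(\varepsilon)$, with constants independent of the covering, and $\Phi$ preserves Liouville measure. ∎

## 7. Two examples

Take $G=SO(3)$, $\mu_e=0$ and $W=\mathbb C^2$. In unscaled variables let
$$
h=\nu_3+\tfrac12|z_1|^2+\tfrac k2|z_2|^2+\operatorname{Re}\bigl((\nu_1-i\nu_2)\bar z_1\bigr)+\operatorname{Re}(z_1^k\bar z_2),\qquad k=2,3 .
$$
Both systems are formally stable and satisfy the simple resonance condition of [P99].

For $k=2$ we have $\bar P=\operatorname{Re}(z_1^2\bar z_2)$, and (N) fails. By Theorem A, Patrick's model makes an error of order one on the drift time scale. So his hypotheses alone do not suffice.

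For $k=3$, restrict to $\nu=0$. The quartic term commutes with $Q$, so the scaled quantity $E$ is a function of $\varepsilon^2t$. It is nonconstant when $\operatorname{Im}(z_1^3\bar z_2)\ne0$ initially. So (I) cannot be dropped from Theorem B, and Theorem C does not extend to $\dim W=4$ without further hypotheses.
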